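\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Besov differentiability for the eikonal equation]{A short proof of optimal Besov differentiability for the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghiraldin and Lamy: for the planar eikonal equation, finite entropy production, the kinetic formulation and local $B^{1/3}_{3,\infty}$ regularity are equivalent. The proof rests on one div-curl identity and one mollification lemma. It needs the finiteness of only two entropy productions.
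\end{abstract}
\maketitle

\section{Introduction}

This paper concerns weak solutions of the eikonal equation in an open set $\Omega\subset\R^2$, that is, fields $m\colon\Omega\to\R^2$ such that
\begin{equation}\label{eq:m}\tag{M}
|m|=1\quad\text{a.e.},\qquad \nabla\cdot m=0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
Such fields can be very rough. Those which are limits of sequences with bounded Aviles--Giga energy have an additional property: their entropy productions $\nabla\cdot\Phi(m)$ are measures. The first two entropies were found by Jin and Kohn \cite{JK}, and the whole family by DeSimone, Kohn, M\"uller and Otto \cite{DKMO}. Jabin and Perthame \cite{JP} obtained a kinetic equation for these limits, and from it some fractional differentiability. The sharp statement is due to Ghiraldin and Lamy \cite[Theorem 2.6]{GL} (see Theorem~\ref{t:main} for the full version).

\begin{theorem*}
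For a solution $m$ of \eqref{eq:m}, each of the following properties implies the other two:
\begin{itemize}
\item[(i)] all entropy productions of $m$ are locally finite measures;
\item[(ii)] the kinetic formulation holds;
\item[(iii)] $m\in B^{1/3}_{3,\infty,\loc}(\Omega)$.
\end{itemize}
\end{theorem*}

The longest step in \cite{GL} is (ii)$\Rightarrow$(iii). Adapting work on scalar conservation laws \cite{GP,GJO}, it introduces a double integral over the kinetic variable, proves its coercivity by computing it, and differentiates it along translations after two regularizations. The later extensions \cite{LP2,LLP} keep this scheme. The step (i)$\Rightarrow$(ii) uses the Banach--Steinhaus theorem. This yields a bounded bilinear form, and a further argument is needed to show that the form is a measure on the product space (see \S\ref{s:bi}).

Such an argument is provided by recent work of Tan, Wang and Wu \cite{TWW}. On the way to proving that entropy productions concentrate on the jump set, they show that the two Jin--Kohn productions dominate all the others, and they also obtain (iii) from these two alone. Their proof of the domination relies on the rectifiability theorem of De Lellis and Otto \cite{DO} and on an identification of the part of the productions that lies off the jump set.

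The proof given here uses no kinetic interaction functional, no uniform boundedness principle and no information on the jump set. It has two steps. In the first, we bound the density of $\nabla\cdot\Phi(m)$ with respect to the Jin--Kohn productions in two ways, by
\[
\|\Phi\|_{C^2}+\delta\,\|\Phi\|_{C^3}\qquad\text{and by}\qquad \|\Phi\|_{C^2}+\delta^{-1}\|\Phi\|_{C^0},
\]
with the same number $\delta=\delta(x)$. Smoothing $\Phi$ at scale $\delta$ eliminates $\delta$, and the resulting pointwise bound gives the kinetic measure at once. In the second step we add up the div-curl identities of the trigonometric entropies of frequency $n$, with weights $1/n$. One side controls cubic increments by summation by parts. The other is bounded because the partial sums of $\sum \sin(nt)/n$ are.

Several ingredients are borrowed. Applying div-curl identities to pairs of entropies goes back to Tartar \cite{T}. For the Jin--Kohn pair this controls quartic increments, see \cite{LP1}, \cite[\S4.3]{GL} and, in localized form, \cite[Lemma 2.1]{TWW}. Lemma~\ref{l:moll}(a) is the commutator estimate of \cite{CET,DI,GL}. Lemma~\ref{l:moll}(b), which gives the first bound above, is a rearrangement of \cite[Lemmas 2.2 and 2.4]{TWW}. Trigonometric entropies and weighted sums of their wedge products are used for related models in \cite{GMPS,X}. To our knowledge, the new points are the second bound, its interpolation with the first, and the use of bounded sine sums to reach the endpoint exponent.

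Section~\ref{s:not} contains the definitions and the precise statement, Section~\ref{s:proof} the proof, and Section~\ref{s:com} two comments.

\section{Notation and statement of the result}\label{s:not}

We identify $\R^2$ with $\mathbb C$, and write $a\wedge b=a_1b_2-a_2b_1$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\T=\R/2\pi\mathbb Z$. The constants implicit in $\lesssim$ are universal. We denote by $\mathcal M_\loc$ the locally finite Radon measures. For $D^hm(x)=m(x+h)-m(x)$ we set
\[
E^\e_p(x)=\fint_{B_\e}|D^hm(x)|^p\,dh .
\]
By H\"older's inequality, $E^\e_pE^\e_q\le E^\e_{p+q}$. A bounded field $m$ belongs to $B^{1/3}_{3,\infty,\loc}(\Omega)$ when $\int_U|D^hm|^3\,dx=O(|h|)$ as $h\to0$, for every $U\subset\subset\Omega$.

\begin{definition}
A map $\Phi\in C^2(S^1,\R^2)$ is an \emph{entropy}, written $\Phi\in ENT$, if
\[
\frac{d}{d\theta}\Phi(e^{i\theta})=\lambda_\Phi(\theta)\,ie^{i\theta}
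\]
for a real function $\lambda_\Phi$. We denote by $\|\Phi\|_k$ the $C^k$ norm of $\theta\mapsto\Phi(e^{i\theta})$, and by $D^2\Phi$ its second derivative. Thus $|\lambda_\Phi'|\le|D^2\Phi|$.
\end{definition}

The constants and the identity are entropies with zero production. For $n\ge2$, the maps
\[
A_n(z)=\frac{z^{n+1}}{n+1}-\frac{\bar z^{\,n-1}}{n-1},\qquad
B_n(z)=-i\Big(\frac{z^{n+1}}{n+1}+\frac{\bar z^{\,n-1}}{n-1}\Big)
\]
are entropies with $\lambda_{A_n}=2\cos n\theta$ and $\lambda_{B_n}=2\sin n\theta$. Up to normalization, $A_2$ and $B_2$ are the Jin--Kohn entropies. By periodicity $\lambda_\Phi$ never contains first harmonics. Hence the maps just listed span the space $\mathcal P$ of entropies for which $\lambda_\Phi$ is a trigonometric polynomial, and $\mathcal P$ is $C^2$-dense in $ENT$ by Fej\'er's theorem.

We need three algebraic facts. Given $a,b\in S^1$, write $[\Phi]=\Phi(a)-\Phi(b)$, $d=|a-b|$ and $d_k=|a^k-b^k|/k$. Since $(p-q)\wedge(-i(p+q))=|q|^2-|p|^2$ for $p,q\in\mathbb C$,
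\begin{equation}\label{eq:wedge}
[A_n]\wedge[B_n]=d_{n-1}^2-d_{n+1}^2 .
\end{equation}
In particular, since $|a^2+ab+b^2|=|3-d^2|$ and $d\le 2$,
\begin{equation}\label{eq:lower}
[A_2]\wedge[B_2]=\tfrac19\,d^4(6-d^2)\ge\tfrac29\,d^4 .
\end{equation}
Finally, let $\Phi,\Psi\in ENT$ and let $I$ be a shortest interval of angles joining $a$ and $b$. Then
\begin{equation}\label{eq:upper}
\big|[\Phi]\wedge[\Psi]\big|
=\frac12\Big|\iint_{I^2}\big(\lambda_\Phi(s)\lambda_\Psi(t)-\lambda_\Phi(t)\lambda_\Psi(s)\big)\sin(t-s)\,ds\,dt\Big|
\lesssim\|\Phi\|_2\|\Psi\|_2\,d^4 .
\end{equation}

\begin{theorem}\label{t:main}
For a solution $m$ of \eqref{eq:m}, the following are equivalent:
\begin{itemize}
\item[(i)] $\nabla\cdot\Phi(m)\in\mathcal M_\loc(\Omega)$ for every $\Phi\in ENT$;
\item[(ii)] there is $\sigma\in\mathcal M_\loc(\Omega\times\T)$ such that
\begin{equation}\label{eq:kin}\tag{KIN}
e^{is}\cdot\nabla_x\one_{e^{is}\cdot m(x)>0}=\partial_s\sigma\quad\text{in }\mathcal D'(\Omega\times\T);
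\end{equation}
\item[(iii)] $m\in B^{1/3}_{3,\infty,\loc}(\Omega)$;
\item[(iv)] the entropy productions are measures, and the least upper bound of the measures $|\nabla\cdot\Phi(m)|$, over $\Phi\in ENT$ with $\|D^2\Phi\|_\infty\le1$, is locally finite;
\item[(v)] $\nabla\cdot A_2(m)$ and $\nabla\cdot B_2(m)$ belong to $\mathcal M_\loc(\Omega)$.
\end{itemize}
\end{theorem}

Conditions (i)--(iv) are those of \cite[Theorem 2.6]{GL}. Condition (v) is the hypothesis of \cite{TWW}.

\section{Proof of the main theorem}\label{s:proof}

In three propositions we show that (v) implies (ii), (iii) and (iv). The remaining implications take a few lines and come last. Whenever (v) holds we set
\[
\mu=|\nabla\cdot A_2(m)|+|\nabla\cdot B_2(m)| .
\]

\subsection{Two finite productions imply a pointwise bound}

\begin{proposition}\label{p:1}
Assume (v). There are linear forms $L_x\colon\mathcal P\to\R$, Borel in $x\in\Omega$, such that for every $\Phi\in\mathcal P$ the production $\nabla\cdot\Phi(m)$ is the measure $L_x\Phi\,d\mu(x)$, and
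\begin{equation}\label{eq:L}
|L_x\Phi|\lesssim\|\lambda_\Phi'\|_\infty\qquad\text{for all }x\in\Omega,\ \Phi\in\mathcal P .
\end{equation}
\end{proposition}

We begin with the div-curl identity. Consider the odd kernel
\[
G_\e(h)=\frac1{2\pi\e}\Big(\frac1{|h|^2}-\frac1{\e^2}\Big)\,h\,\one_{|h|<\e},
\qquad \|G_\e\|_{L^1}=\frac23,\qquad
\e\,\nabla\cdot G_\e=\delta_0-\frac{\one_{|h|<\e}}{\pi\e^2}.
\]
For a bounded field $P$, extended by zero outside $\Omega$, and a given test function $\zeta$, set
\[
J_\e P(x)=\int G_\e(x-y)\wedge P(y)\,dy,\qquad K_\e P=\zeta J_\e P+J_\e(\zeta P).
\]
These are continuous functions, and $|J_\e P|\le\|P\|_\infty$. As $\e\to0$ we have $K_\e P-2\zeta J_\e P\to0$ uniformly. Also $J_\e P\to0$ in $L^1_\loc(dx)$, because $\int G_\e=0$.

\begin{lemma}\label{l:dc}
Let $P,Q\in L^\infty(\Omega,\R^2)$ have divergences $\mu_P,\mu_Q\in\mathcal M_\loc(\Omega)$. If $\zeta\in C_c^\infty(\Omega)$ and $2\e<\dist(\spt\zeta,\partial\Omega)$, then
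\begin{equation}\label{eq:dc}
\frac1\e\int\zeta\fint_{B_\e}D^hP\wedge D^hQ\,dh\,dx=\int K_\e P\,d\mu_Q-\int K_\e Q\,d\mu_P+R_\e ,
\end{equation}
where $|R_\e|\lesssim\|\nabla\zeta\|_{L^1}\|P\|_\infty\|Q\|_\infty$, and $R_\e\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Write $f^\e(x)=\fint_{B_\e(x)}f$. Comparing components, we find that near $\spt\zeta$
\[
\frac{P-P^\e}{\e}=(\nabla\cdot G_\e)*P=\nabla^\perp J_\e P+G_\e*\mu_P .
\]
In particular $\zeta J_\e P\in C_c\cap W^{1,1}$, so by mollification it is an admissible test function for $\nabla\cdot Q=\mu_Q$. Take the wedge product with $\zeta Q$ and integrate. Since $\nabla^\perp f\wedge Q=-\nabla f\cdot Q$ and $G_\e$ is odd,
\[
\frac1\e\int\zeta\,(P-P^\e)\wedge Q\,dx=\int\zeta J_\e P\,d\mu_Q-\int J_\e(\zeta Q)\,d\mu_P+\int (J_\e P)\,Q\cdot\nabla\zeta\,dx .
\]
We insert this, and the same formula with $P$ and $Q$ exchanged, into
\[
\fint_{B_\e}D^hP\wedge D^hQ\,dh=(P-P^\e)\wedge Q-(Q-Q^\e)\wedge P+(P\wedge Q)^\e-P\wedge Q .
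\]
The result is \eqref{eq:dc}, with
\[
R_\e=\int\big((J_\e P)\,Q-(J_\e Q)\,P\big)\cdot\nabla\zeta\,dx+\int\frac{\zeta^\e-\zeta}{\e}\,P\wedge Q\,dx .
\]
Both claims on $R_\e$ follow, since $\|\zeta^\e-\zeta\|_{L^1}$ is at most $\e\|\nabla\zeta\|_{L^1}$ and is $O(\e^2)$.
\end{proof}

The second lemma bounds entropy productions by increments. Near each point we replace $\Phi$ by an entropy of known production which is tangent to $\Phi$ at the local mean direction of $m$.

\begin{lemma}\label{l:moll}
Let $m$ solve \eqref{eq:m}, and let $\Phi\in ENT$ and $\zeta\in C_c^\infty(\Omega)$.
\begin{itemize}
\item[(a)] We have
$\displaystyle|\langle\nabla\cdot\Phi(m),\zeta\rangle|\lesssim\|\Phi\|_2\liminf_{\e\to0}\frac1\e\int|\zeta|E_3^\e\,dx$.
\item[(b)] If (v) holds and $\Phi$ is smooth, then
\[
|\langle\nabla\cdot\Phi(m),\zeta\rangle|\lesssim\|\Phi\|_2\int|\zeta|\,d\mu+\|\Phi\|_3\liminf_{\e\to0}\frac1\e\int|\zeta|E_4^\e\,dx .
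\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\Phi$ and $E_p=E_p^\e$. Let $\rho_\e$ be a standard mollifier supported in $B_\e$, and let $w=m*\rho_\e$ and $r=|w|$. Where $r>0$, write $w=r\xi$ with $\xi=e^{i\theta}$. As $\xi$ is the unit vector closest to $w$, we have $|m-\xi|\le2|m-w|\lesssim E_1$ a.e. Therefore
\[
\fint_{B_\e(x)}|m(y)-\xi(x)|^p\,dy\lesssim E_p(x),\qquad p=1,2,3 .
\]
This gives $|\nabla w|\lesssim E_1/\e$. Integrating $1-m(y)\cdot\xi(x)=\frac12|m(y)-\xi(x)|^2$ against $\rho_\e(x-y)$ and $\nabla\rho_\e(x-y)$ gives $0\le1-r\lesssim E_2$ and $|\nabla r|\lesssim E_2/\e$. Since $0=\nabla\cdot w=\xi\cdot\nabla r+r\,(i\xi)\cdot\nabla\theta$, we obtain
\begin{equation}\label{eq:theta}
|\nabla\theta|\lesssim E_1/\e,\qquad |(i\xi)\cdot\nabla\theta|\lesssim E_2/\e\qquad\text{on }\{r>\tfrac12\}.
\end{equation}

For $\theta\in\T$ and $z=e^{i\alpha}$, define the entropies
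\[
T_\theta(z)=\Phi(e^{i\theta})+\lambda(\theta)(z-e^{i\theta}),\qquad
\Sigma_\theta(z)=\frac12\int_\theta^\alpha\sin (2s-2\theta)\,ie^{is}\,ds .
\]
Note that $\Sigma_\theta$ differs from $\frac14(B_2\cos2\theta-A_2\sin2\theta)$ by a constant. Put $S_\theta=T_\theta$ in case (a), and $S_\theta=T_\theta+\lambda'(\theta)\Sigma_\theta$ in case (b). Fix a smooth $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$, and set
\[
X_\e(x)=\chi(r(x))\int\rho_\e(x-y)\,S_{\theta(x)}(m(y))\,dy .
\]
These fields are $C^1$ and uniformly bounded. They converge to $\Phi(m)$ at Lebesgue points of $m$, because $S_\theta(e^{i\theta})=\Phi(e^{i\theta})$. It therefore suffices to bound $|\nabla\cdot X_\e|$ pointwise.

On $\{r\le\frac12\}$ we have $E_1\gtrsim|m-w|\ge\frac12$, hence $E_3,E_4\gtrsim1$. There the trivial bound on $|\nabla X_\e|$ is enough: it is $C\|\Phi\|_2/\e$ in case (a) and $C\|\Phi\|_3/\e$ in case (b). We now work on $\{r>\frac12\}$.

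In case (a), $X_\e=T_\theta(w)$ and $\partial_\theta T_\theta(z)=\lambda'(\theta)(z-e^{i\theta})$. Using $\nabla\cdot w=0$,
\[
|\nabla\cdot X_\e|=|\lambda'(\theta)\,(r-1)\,\xi\cdot\nabla\theta|\lesssim\|\Phi\|_2E_2E_1/\e\le\|\Phi\|_2E_3/\e .
\]

In case (b), the terms of $\nabla\cdot X_\e$ in which $\theta$ is not differentiated add up to
\[
\tfrac14\lambda'(\theta)\big(\cos2\theta\;\rho_\e*\nabla\cdot B_2(m)-\sin2\theta\;\rho_\e*\nabla\cdot A_2(m)\big),
\]
whose absolute value is $\lesssim\|\Phi\|_2\,\rho_\e*\mu$. The remaining term is $\nabla\theta\cdot\int\rho_\e(x-y)\,\partial_\theta S_\theta(m(y))\,dy$, where
\[
\partial_\theta S_\theta(e^{i\alpha})=\int_\theta^\alpha\Big(\lambda'(\theta)\big(1-\cos(2s-2\theta)\big)+\tfrac12\lambda''(\theta)\sin(2s-2\theta)\Big)\,ie^{is}\,ds .
\]
Take $|\alpha-\theta|\le\pi$. The integrand has size $\lesssim\|\Phi\|_3|s-\theta|$, and $|\xi\cdot ie^{is}|\le|s-\theta|$. Hence
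\[
|\partial_\theta S_\theta(z)|\lesssim\|\Phi\|_3|z-\xi|^2,\qquad|\xi\cdot\partial_\theta S_\theta(z)|\lesssim\|\Phi\|_3|z-\xi|^3 .
\]
Expanding the scalar product in the basis $(\xi,i\xi)$ and using \eqref{eq:theta}, we see that the remaining term has size $\lesssim\|\Phi\|_3(E_1E_3+E_2^2)/\e\lesssim\|\Phi\|_3E_4/\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:1}]
Choose a sequence $\e\to0$ along which
\[
2J_\e A_2(m)\rightharpoonup j_A,\qquad 2J_\e B_2(m)\rightharpoonup j_B\qquad\text{weakly$*$ in }L^\infty(\mu),
\]
and set $\delta=|j_A|+|j_B|\lesssim1$. Apply Lemma~\ref{l:dc} to $A_2(m)$ and $B_2(m)$. By \eqref{eq:lower}, along this sequence,
\begin{equation}\label{eq:quartic}
\limsup\frac1\e\int\zeta E_4^\e\,dx\lesssim\int\zeta\,\delta\,d\mu
\end{equation}
for all $\zeta\ge0$ in $C_c^\infty(\Omega)$. By approximation from above, this holds for all $\zeta\geq 0$ in $C_c(\Omega)$.

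Let $\Phi\in\mathcal P$. By Lemma~\ref{l:moll}(b) and \eqref{eq:quartic}, $\nabla\cdot\Phi(m)$ is a measure with a density $L_x\Phi$ with respect to $\mu$, and
\begin{equation}\label{eq:low}
|L_x\Phi|\lesssim\|\Phi\|_2+\delta(x)\|\Phi\|_3\qquad\text{for $\mu$-a.e. }x.
\end{equation}
We may therefore apply Lemma~\ref{l:dc} to $P=A_2(m)$ and $Q=\Phi(m)$. The first term on the right of \eqref{eq:dc} tends to $\int\zeta j_AL_x\Phi\,d\mu$. The second is at most $2\|\Phi\|_0\int|\zeta|\,d\mu+o(1)$ in absolute value. The left-hand side is controlled by \eqref{eq:upper} and \eqref{eq:quartic}. Thus, for every $\zeta\in C_c^\infty(\Omega)$,
\[
\Big|\int\zeta\,j_A\,L_x\Phi\,d\mu\Big|\lesssim\int|\zeta|\,\big(\delta\|\Phi\|_2+\|\Phi\|_0\big)\,d\mu .
\]
The same holds with $j_B$, so
\begin{equation}\label{eq:high}
\delta(x)\,|L_x\Phi|\lesssim\delta(x)\|\Phi\|_2+\|\Phi\|_0\qquad\text{for $\mu$-a.e. }x.
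\end{equation}

Fix Borel densities for the $A_n$ and $B_n$, take zero for the constants and the identity, and define $L_x$ on $\mathcal P$ by linearity. Outside a single Borel $\mu$-null set, \eqref{eq:low} and \eqref{eq:high} hold for all rational combinations of this countable basis. By continuity in finite dimension they then hold on all of $\mathcal P$. On the null set we put $L_x=0$.

Now fix $x$ outside that set and write $\delta=\delta(x)$. We claim that $|L_x\Phi|\lesssim\|\Phi\|_2$. If $\delta=0$, this is \eqref{eq:low}. Otherwise let
\[
\Psi(z)=\frac1\delta\int_0^\delta e^{-it}\,\Phi(e^{it}z)\,dt,\qquad\text{so that}\qquad\lambda_\Psi(\theta)=\frac1\delta\int_\theta^{\theta+\delta}\lambda_\Phi(s)\,ds .
\]
Then $\Psi\in\mathcal P$, and
\[
\|\Psi\|_2+\delta\|\Psi\|_3+\delta^{-1}\|\Phi-\Psi\|_0\lesssim\|\Phi\|_2 .
\]
The claim follows from \eqref{eq:low} applied to $\Psi$ and \eqref{eq:high} applied to $\Phi-\Psi$.

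Finally, subtracting $\Phi(1)+\lambda_\Phi(0)(z-1)$ from $\Phi$ changes neither $L_x\Phi$ nor $\lambda'_\Phi$. After this subtraction $\|\Phi\|_2\lesssim\|\lambda_\Phi'\|_\infty$, which proves \eqref{eq:L}.
\end{proof}

\subsection{The pointwise bound implies the kinetic formulation}

\begin{proposition}\label{p:2}
Assume (v). Then $|\nabla\cdot\Phi(m)|\lesssim\|D^2\Phi\|_\infty\,\mu$ for all $\Phi\in ENT$, and \eqref{eq:kin} holds for some $\sigma\in\mathcal M_\loc(\Omega\times\T)$.
\end{proposition}

Let $\nu$ denote the left-hand side of \eqref{eq:kin}. As in \cite[\S3.1]{GL}, it is linked to entropies as follows. For $\psi\in C^\infty(\T)$ set $\Phi^\psi(e^{i\theta})=\int_{\theta-\pi/2}^{\theta+\pi/2}\psi(s)e^{is}\,ds$. Differentiation and Fubini's theorem show that $\Phi^\psi\in ENT$ and that, for any solution of \eqref{eq:m},
\begin{equation}\label{eq:link}
\lambda_{\Phi^\psi}(\theta)=\psi(\theta+\tfrac\pi2)+\psi(\theta-\tfrac\pi2),\qquad
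\langle\nu,\zeta(x)\psi(s)\rangle=\langle\nabla\cdot\Phi^\psi(m),\zeta\rangle .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:2}]
The first assertion follows from \eqref{eq:L} and the density of $\mathcal P$. For the second, let $\psi(x,s)$ be a trigonometric polynomial in $s$ with coefficients in $C_c^\infty(\Omega)$. By \eqref{eq:link} and \eqref{eq:L},
\[
|\langle\nu,\psi\rangle|=\Big|\int L_x\Phi^{\psi(x,\cdot)}\,d\mu(x)\Big|\lesssim\int\max_s|\partial_s\psi(x,s)|\,d\mu(x).
\]
So $\partial_s\psi\mapsto-\langle\nu,\psi\rangle$ is a well-defined linear form. By the Hahn--Banach theorem it extends to a form $\sigma$ on $C_c(\Omega\times\T)$ with $|\sigma(g)|\lesssim\int\max_s|g|\,d\mu$, and such a form is a locally finite measure. We have $\langle\nu-\partial_s\sigma,\psi\rangle=0$ for the functions $\psi$ above, hence for all test functions by Fourier expansion in $s$.
\end{proof}

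\subsection{The pointwise bound implies Besov regularity}

\begin{proposition}\label{p:3}
Assume (v). Let $U\subset\subset V\subset\subset\Omega$ be open, and let $\zeta\in C_c^\infty(V,[0,1])$ equal $1$ near $\overline U$. Then for all small $h$,
\[
\int_U|D^hm|^3\,dx\lesssim|h|\,\big(\mu(V)+\|\nabla\zeta\|_{L^1}\big).
\]
\end{proposition}

\begin{proof}
Let $N$ be even. All sums below run over $n=2,4,\dots,N$. For $a,b\in S^1$ set
\[
F_N(a,b)=\sum_n\frac1n\,[A_n]\wedge[B_n].
\]

\emph{Lower bound.} Let $c_n=1/n$ for $n\le N$, and $c_{N+2}=0$. By \eqref{eq:wedge} and summation by parts,
\[
F_N(a,b)=\sum_n(c_n-c_{n+2})\,(d^2-d_{n+1}^2).
\]
Since $d_k\le\min(d,2/k)$, every term is nonnegative. If $d>0$, pick an even $n_0\in[4/d,8/d]$. For $n\ge n_0$ we have $d_{n+1}\le d/2$, so $F_N\ge\frac34d^2/n_0$ as soon as $N\ge n_0$. Therefore
\begin{equation}\label{eq:cubic}
F_N\ge0,\qquad\liminf_{N\to\infty}F_N(a,b)\ge\tfrac3{32}|a-b|^3 .
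\end{equation}

\emph{Upper bound.} For small $\e$, apply Lemma~\ref{l:dc} to $A_n(m)$ and $B_n(m)$, divide by $n$ and sum. As $|A_n|,|B_n|\lesssim1/n$, the remainders contribute at most $C\|\nabla\zeta\|_{L^1}$, with $C$ universal. By the linearity of $L_x$,
\begin{multline}\label{eq:sum}
\frac1\e\int\zeta(x)\fint_{B_\e}F_N\big(m(x+h),m(x)\big)\,dh\,dx\\
\le\iint\big(\zeta(x)+\zeta(y)\big)\,L_x\Psi_{m(y),\,G_\e(x-y)}\,dy\,d\mu(x)+C\|\nabla\zeta\|_{L^1},
\end{multline}
where, for $b\in S^1$ and $v\in\R^2$,
\[
\Psi_{b,v}=\sum_n\frac1n\Big(\big(v\wedge A_n(b)\big)B_n-\big(v\wedge B_n(b)\big)A_n\Big)\in\mathcal P .
\]
Writing $b=e^{i(\theta+t)}$, we compute
\[
\lambda_{\Psi_{b,v}}'(\theta)=2v\wedge\sum_n\big(A_n(b)\cos n\theta+B_n(b)\sin n\theta\big)
=2v\wedge\Big(b\sum_n\Big(\frac{e^{int}}{n+1}-\frac{e^{-int}}{n-1}\Big)\Big).
\]
The last summand equals $2i\sin(nt)/n+O(n^{-2})$. It is classical that the sums $\sum_{k=1}^{K}\sin(k\tau)/k$ are bounded uniformly in $K$ and $\tau$. (For $0<|\tau|\le\pi$, use $|\sin k\tau|\le k|\tau|$ when $k\le1/|\tau|$, and sum the other terms by parts.) Taking $\tau=2t$ and using \eqref{eq:L}, we get $|L_x\Psi_{b,v}|\lesssim|v|$, uniformly in $N$, $b$ and $x$. Since $\|G_\e\|_{L^1}\le1$, the double integral in \eqref{eq:sum} is $\lesssim\mu(V)$.

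\emph{Conclusion.} Let $N\to\infty$. By Fatou's lemma and \eqref{eq:cubic},
\[
\frac1\e\int\zeta E_3^\e\,dx\lesssim\mu(V)+\|\nabla\zeta\|_{L^1}.
\]
Given $h$, take $\e=|h|$. Comparing $m(x)$ and $m(x+h)$ with $m(y)$, and averaging over $y\in B_{\e/2}(x+h/2)$, gives $|D^hm(x)|^3\lesssim E_3^\e(x)+E_3^\e(x+h)$. We integrate this over $U$.
\end{proof}

\subsection{The converse implications}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:2} and~\ref{p:3}, (v) implies (ii), (iii) and (iv). Clearly (iv)$\Rightarrow$(i)$\Rightarrow$(v).

If (iii) holds, then $E_3^\e/\e$ is bounded in $L^1_\loc(\Omega)$ as $\e\to0$, and Lemma~\ref{l:moll}(a) gives (i).

If (ii) holds, then \eqref{eq:link} gives $\langle\nabla\cdot\Phi^\psi(m),\zeta\rangle=-\int\zeta\psi'\,d\sigma$, so $\nabla\cdot\Phi^\psi(m)\in\mathcal M_\loc(\Omega)$. For $\psi=-\cos2s$ and $\psi=-\sin2s$, the entropy $\Phi^\psi$ equals $A_2$ and $B_2$ respectively, up to a constant. This gives (v).
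\end{proof}

\section{Consequences and further comments}\label{s:com}

\subsection{Vanishing entropy production}
If the two Jin--Kohn productions vanish, then by Proposition~\ref{p:2} all productions vanish, a result of Lorent and Peng \cite{LP1}. By Lemma~\ref{l:moll}(a) they also vanish if $\int_U|D^hm|^3\,dx=o(|h|)$ for every $U\subset\subset\Omega$, as observed in \cite[\S4.1]{GL}.

\subsection{Why the bound has to be pointwise}\label{s:bi}
Under (i), the Banach--Steinhaus theorem gives $|\langle\nabla\cdot\Phi(m),\zeta\rangle|\le C_U\|\lambda_\Phi'\|_\infty\|\zeta\|_\infty$ for $\zeta\in C_c^\infty(U)$ and $U\subset\subset\Omega$. In \cite[Lemma 3.4]{GL} the measure $\sigma$ is deduced from an estimate of this form and the density of tensor products. However, a bound on single products $\zeta(x)f(s)$ does not pass to their sums. For example, on $C(\T)\times C(\T)$ the form
\[
(\zeta,f)\mapsto\sum_{n\ge1}\hat\zeta(n)\hat f(n)
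\]
is bounded by $\|\zeta\|_\infty\|f\|_\infty$, by Bessel's inequality. On the uniformly bounded functions $\sum_{n=1}^N\sin(n(x+s))/n$, its linear extension takes the unbounded values $\sum_{n=1}^N1/(2in)$. So this form is not a measure on $\T^2$. The conclusion of \cite[Lemma 3.4]{GL} is nevertheless true. The reason is that \eqref{eq:L} holds at each point for all entropies of $\mathcal P$ at once, which allows the entropy to depend on $x$.

\end{document}
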